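# Gap solitons and Bloch waves of interacting bosons in optical lattices: An exact and complete composition relation in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the composition relation between gap solitons and nonlinear Bloch waves in the first band gap of a cosine lattice of any dimension $d$. The admitted nonlinearities include the exact Lieb–Liniger one at every coupling. At any lattice depth, all Bloch waves with a given chemical potential are exact lattice sums of one exponentially localized function. In a deep lattice, every bounded stationary state, real or complex, consists of empty wells and copies of one fundamental gap soliton, up to an exponentially small error. The occupied wells and their phases determine the state uniquely, and the real states correspond one-to-one to $\{0,\pm1\}^{\mathbb Z^d}$. The required depth does not depend on the interaction. The classification covers the whole gap except an exponentially thin layer at its bottom, and both the upper endpoint and the exponent of this layer are optimal.

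## I. Introduction

Cold bosons in an optical lattice combine a band structure with a tunable nonlinearity [1]. Their stationary states include nonlinear Bloch waves (NLBWs), which fill the lattice, and fundamental gap solitons (FGSs), which occupy one well.

Zhang, Liang and Wu observed that an NLBW looks like a chain of FGSs and called this the composition relation [2,3]. They suggested that it is connected with nonlinear Wannier functions, whose exponential decay was found numerically in Ref. [4]. Xu, Guo, Jing, Wu and Liu [5] gave numerical evidence that the relation persists from weak coupling to the Tonks–Girardeau limit. Their evidence concerns selected real states in one dimension.

The closest theoretical work is that of Alfimov and Avramenko [6]. They code all real bounded solutions of the one-dimensional cubic equation by symbol sequences, under three hypotheses that are checked numerically. Ref. [7] extends this to quasiperiodic lattices. The method uses a planar Poincaré map, which is unavailable for $d\ge2$. Other rigorous results construct particular solutions by variational methods [8], tight-binding reduction [9,10], bifurcation [11], gluing [12,13] or computer assistance [14]. They do not classify all bounded states.

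In this paper we prove two stronger forms of the relation in the first gap.

* **Exact form (Theorem 1).** At every depth, a single exponentially localized function generates the NLBWs of all quasimomenta with no error.
* **Complete form (Theorem 2).** In a deep lattice every bounded solution is a composition of FGSs and is determined by its code of occupied wells and phases. Every real code occurs.

Both hold in any dimension and need no numerical input. The coding by occupied sites goes back to Ref. [6] and to the anticontinuous limit [15]. The main new tool is the one-cell inequality (11), which takes the place of the Poincaré map.

Section II sets up the model, and Sec. III treats the ground state. Section IV proves the two theorems and the optimality of the range. Section V gives a consequence for stability, and Sec. VI summarizes.

## II. Model equation

We study bounded solutions $\Phi:\mathbb R^d\to\mathbb C$ of

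$$
(H-\mu)\Phi+F(|\Phi|^2)\Phi=0,\qquad H=-\tfrac12\Delta+V,\qquad V=v\sum_{i=1}^d(1-\cos x_i). \tag{1}
$$

For $d=1$ this is the equation of Ref. [5], after shifting $x$ by $\pi$ and $\mu$ by $v$. We assume that $F$ is positive and $C^1$ for $\rho>0$, that $F(0)=0$, and that

$$
\tfrac12F(\rho)\le\rho F'(\rho)\le4F(\rho). \tag{2}
$$

Integration gives

$$
r^8F(\rho)\le F(r^2\rho)\le rF(\rho)\qquad(0\le r\le1). \tag{3}
$$

Examples are $g\rho$ (Gross–Pitaevskii), $\pi^2\rho^2/2$ (Tonks–Girardeau), $g\rho^{2/3}$, and their sums. Ref. [5] uses a rational fit to the Lieb–Liniger chemical potential. We use the exact function.

**Lemma 1.** *For every coupling $c>0$, the Lieb–Liniger chemical potential is real-analytic on $[0,\infty)$ and satisfies (2).*

*Proof.* Let $K$ be the operator on $L^2(-Q,Q)$ with kernel $c/\{\pi[c^2+(\lambda-\lambda')^2]\}$, and let $Z=(1-K)^{-1}1$. The standard Bethe-ansatz relations [16,17] are

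$$
2\pi\rho=\langle1,Z\rangle,\qquad \frac{d\rho}{dQ}=\frac{Z(Q)^2}{\pi},\qquad \frac{dF}{dQ}=\frac{\pi\rho}{Z(Q)^2}=:v_s .
$$

Thus $v_s=\rho/\partial_Q\rho$ and $\rho F'=v_s^2$. After rescaling to $(-1,1)$, $K$ depends analytically on $Q$, and $\|K\|<1$. Since $Z\ge1$, it follows that $F$ is analytic in $\rho$.

Extend $Z$ by zero, let $\hat Z$ be its unitary Fourier transform, and put $t=c|\xi|$. Then

$$
2\pi\rho=\int(1-e^{-t})|\hat Z|^2d\xi,\qquad -2\pi c\,\partial_c\rho=\int te^{-t}|\hat Z|^2d\xi .
$$

Hence $0\le-c\,\partial_c\rho\le\rho$. Homogeneity gives $Q\partial_Q\rho=\rho-c\,\partial_c\rho$, so $Q/2\le v_s\le Q$. Integrating, $Q^2/4\le F\le Q^2/2$, and (2) follows. ∎

Let $\Omega=(-\pi,\pi)^d$ and $\Omega_j=\Omega+2\pi j$ for $j\in\mathbb Z^d$. From now on, unlabelled integrals and norms refer to $\Omega$. Let $[E_1^-,E_1^+]$ be the first band of $H$, and let $E_2^-$ be the bottom of the second.

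Separation of variables and the ordering of the Mathieu characteristic values [18] give the following facts.

* The two lowest Neumann eigenvalues of $H$ on $\Omega$ are $E_1^-$ and $E_2^-$. We denote the positive normalized ground state by $\psi$.
* The lowest Dirichlet eigenvalue is $E_1^+$. We denote its positive normalized eigenfunction by $\chi$.

As $v\to\infty$ [18],

$$
E_1^-\sim\tfrac d2\sqrt v,\qquad E_2^--E_1^-\sim\sqrt v,\qquad E_1^+-E_1^-\sim\frac{16d}{\sqrt\pi}\,v^{3/4}e^{-8\sqrt v}. \tag{4}
$$

Put

$$
q(u)=\int\tfrac12|\nabla u|^2+(V-\mu)|u|^2,\qquad \ell(u)=\int\psi u,\qquad m=\mu-E_1^- .
$$

For $u\in H^1(\Omega)$ we have $q(u)\ge-m\|u\|^2$, and

$$
q(u)\ge(E_2^--\mu)\|u\|^2\quad\text{if }\ell(u)=0. \tag{5}
$$

Fix $0<\eta\le1$. By the *deep-lattice range* we mean

$$
v\ge v_0(d,\eta),\qquad E_1^++e^{-(8-\eta)\sqrt v}\le\mu<E_2^-, \tag{6}
$$

with $v_0$ sufficiently large. Constants $C$ depend only on $d$ and $\eta$, and never on $F$. By (4), in this range $\mu\le C\sqrt v$ and $\mu-E_1^+\ge m/2$.

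## III. Ground-state properties

An NLBW of quasimomentum $k\in\mathbb R^d$ is a nonzero bounded solution with $\Phi(x+2\pi j)=e^{2\pi ik\cdot j}\Phi(x)$.

**Lemma 2.** *Let $v>0$ and $E_1^+<\mu<E_2^-$. For each $k$ there is an NLBW $\Phi_k$ with $\ell(\Phi_k)>0$. Every NLBW of quasimomentum $k$ equals $\Phi_k$ up to a constant phase.*

*Proof.* Minimize the action $q(u)+\int G(|u|^2)$, with $G'=F$ and $G(0)=0$, over functions satisfying the Bloch condition. Truncating $|u|$ at the level where $F(|u|^2)=\mu$ does not increase the action, so a bounded minimizer exists. It is nonzero because $\mu>E_1^+$.

Any NLBW has $q(\Phi)=-\int F(|\Phi|^2)|\Phi|^2<0$. Hence $\ell(\Phi)\ne0$ by (5).

Uniqueness follows from a standard convexity argument (compare [19]). By (5), the second eigenvalue of $H+F(|\Phi|^2)$ with the Bloch condition exceeds $\mu$. So $\mu$ is its lowest eigenvalue and is simple. If $\Psi$ is another NLBW with the same $k$, test each of the two operators with the other wave and add. This gives

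$$
\int\big[F(|\Phi|^2)-F(|\Psi|^2)\big]\big(|\Psi|^2-|\Phi|^2\big)\ge0 .
$$

Since $F$ is strictly increasing, $|\Phi|=|\Psi|$. Simplicity finishes the proof. ∎

The ground state $\phi=\Phi_0$ is positive. By uniqueness it is even in each coordinate, so it satisfies the Neumann condition on $\partial\Omega$. Write

$$
R=\max\phi,\qquad p(u)=q(u)+\int F(\phi^2)|u|^2 .
$$

Because $\phi$ is a positive Neumann solution, $p\ge0$ on $H^1(\Omega)$ and $p(\phi)=0$.

**Lemma 3.** *For every $\mu$ in the gap, each bounded solution satisfies $|\Phi|\le\phi$, and $m\le F(R^2)\le\mu$. In the range (6) we also have*

$$
F(R^2)\|u\|^2\le C\Big[p(u)+\int F(\phi^2)|u|^2\Big],\qquad F(R^2)\le Cm, \tag{7}
$$

*and, within distance $\delta=\eta/36$ of the cell faces,*

$$
\phi\le2Re^{-(4-\eta/4)\sqrt v},\qquad|\nabla\Phi|\le CvRe^{-(4-\eta/4)\sqrt v}. \tag{8}
$$

*Proof.* We divide by the ground state, as in Ref. [20]. The ratio $y=\Phi/\phi$ satisfies

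$$
\nabla\cdot(\phi^2\nabla|y|^2)\ge4\phi^2\big[F(\phi^2|y|^2)-F(\phi^2)\big]|y|^2 .
$$

After passing to a limit of lattice translates, we may assume that $\sup|y|$ is attained. The inequality excludes a maximum above 1.

At a maximum point of $\phi$, Eq. (1) gives $V+F(R^2)\le\mu$. Also, $p(\psi)\ge0$ gives $F(R^2)\ge m$.

To prove (7), let $U=\{x\in\Omega:V\le2\mu\}$. This set contains the maximum point of $\phi$ and lies in the ball of radius $r=\pi\sqrt{\mu/v}$. On the ball of radius $4r$,

$$
r^2\,|V+F(\phi^2)-\mu|\le C\mu^2/v\le C .
$$

Harnack's inequality gives $\phi\ge R/C$ on $U$, so $F(\phi^2)\ge F(R^2)/C$ there. Moreover,

$$
\mu\|u\|^2\le p(u)+2\mu\int_U|u|^2 .
$$

Multiplying by $F(R^2)/\mu\le1$ proves the first part of (7). The second part is the case $u=\phi$, since $\int F(\phi^2)\phi^2=-q(\phi)\le m\|\phi\|^2$.

To prove (8), let $b(t)=\cosh[4(1-\delta)\sqrt v\cos(t/2)]$. On $[\delta,2\pi-\delta]$, for large $v$,

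$$
-\tfrac12b''+v(1-\cos t)b\ge2\delta v\sin^2(t/2)\,b\ge\mu b .
$$

In the slab $\delta\le x_i\le2\pi-\delta$ we have $V>\mu$, and $\phi$ is periodic in the other coordinates. The maximum principle therefore gives $\phi\le Rb(x_i)/b(\delta)$.

Now $b(\delta)\ge\frac12e^{(4-5\delta)\sqrt v}$, while $b(t)\le e^{4\delta\sqrt v}$ for $|t-\pi|\le2\delta$. This proves the bound on $\phi$ within distance $2\delta$ of the faces. The gradient bound follows from $|\Delta\Phi|\le Cv|\Phi|$ and the interior gradient estimate. ∎

The same gradient estimate gives $|\nabla\Phi|\le Cv\sup|\Phi|$ everywhere.

## IV. Gap solitons and Bloch waves

### A. Exact composition relation at any depth

**Theorem 1.** *Let $v>0$ and $E_1^+<\mu<E_2^-$, and let $F$ be real-analytic on $[0,\infty)$. There is a real, exponentially decaying function $w$ such that, for all $k$,*

$$
\Phi_k(x)=\sum_{j\in\mathbb Z^d}e^{2\pi ik\cdot j}\,w(x-2\pi j). \tag{9}
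$$

*Proof.* As in Kohn's linear theory [21], the point is analyticity in $k$. For periodic $u$ and real $\lambda$, consider the system

$$
\big[\tfrac12(-i\nabla+k)^2+V-\mu+F(|u|^2)\big]u=i\lambda u,\qquad \operatorname{Im}\ell(e^{ik\cdot x}u)=0 .
$$

It is real-analytic in $(k,u,\lambda)$ in Hölder spaces. Pairing the first equation with $u$ shows that $\lambda=0$ whenever $u\neq0$.

At $\Phi_k$, the linearization of (1) is a symmetric elliptic operator with quadratic form

$$
\Big[q(h)+\int F(|\Phi_k|^2)|h|^2\Big]+2\int F'(|\Phi_k|^2)\,(\operatorname{Re}\bar\Phi_kh)^2 .
$$

By the proof of Lemma 2, the bracket is nonnegative and vanishes only on $\mathbb C\Phi_k$. Hence the kernel is $\mathbb R\,i\Phi_k$.

The unknown $\lambda$ supplies the missing direction of the range. The constraint removes the kernel, because $\ell(\Phi_k)>0$. The analytic implicit function theorem and uniqueness now show that $k\mapsto\Phi_k\in C(\bar\Omega)$ is real-analytic and $\mathbb Z^d$-periodic.

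Define $w=\int_{[0,1]^d}\Phi_k\,dk$. For $x\in\bar\Omega$, the value $w(x-2\pi j)$ is the $j$th Fourier coefficient of $k\mapsto\Phi_k(x)$. This gives the exponential decay and (9). Finally, $w$ is real because $\Phi_{-k}=\bar\Phi_k$. ∎

By Lemma 1, the theorem applies to the one-dimensional gas at every coupling, including at the depths $v=1.5$ and $v=2$ of Ref. [5].

### B. Complete composition relation in deep lattices

For a bounded solution $\Phi$, put $s_j=\ell(\Phi(\cdot+2\pi j))/\ell(\phi)$. Lemma 3 gives $|s_j|\le1$. The *code* of $\Phi$ is

$$
\sigma_j=\begin{cases}s_j/|s_j|,&|s_j|\ge\frac12\quad\text{(occupied well)},\\[2pt]0,&|s_j|<\frac12\quad\text{(empty well)}.\end{cases}
$$

**Theorem 2.** *For each $d\ge1$ and $0<\eta\le1$ there is $v_0$ such that the following holds in the range (6), for every $F$ satisfying (2). Put $\varepsilon=\exp[-\eta\sqrt v/(30+3d)]$.*

*(a) Every bounded solution, real or complex, satisfies $|\Phi-\sigma_j\phi|\le\varepsilon R$ on each $\Omega_j$.*

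*(b) Two bounded solutions with the same code coincide.*

*(c) The code is a bijection from the real bounded solutions onto $\{0,\pm1\}^{\mathbb Z^d}$. In particular, exactly $3^{n^d}$ real solutions, including zero, have period $2\pi n$ in every coordinate.*

*(d) A solution decays at infinity if and only if it has finitely many occupied wells. The decay is then exponential.*

*(e) Let $S$ be the solution with code $\delta_{j0}$. Up to phase and lattice translation, it is the only solution with one occupied well. Every bounded solution satisfies*

$$
|\Phi(x)-\sigma_jS(x-2\pi j)|\le2\varepsilon R\qquad(x\in\Omega_j). \tag{10}
$$

*For analytic $F$, the function $w$ of Theorem 1 satisfies $|w-S|\le2\varepsilon R$ on $\mathbb R^d$.*

The function $S$ is the FGS. Equation (10) is the cell-by-cell match reported in Ref. [5], now for all bounded states. The last assertion of (e) proves, in this range, the link between solitons and Wannier functions suggested in Ref. [3]. The proof occupies the next three subsections.

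### C. Every well is full or empty

We prove (a). Take $j=0$ and drop the index. Let $p_\Phi$ be the sesquilinear form associated with $q(u)+\int F(|\Phi|^2)|u|^2$. Integration by parts gives

$$
p_\Phi(u,\Phi)=\tfrac12\int_{\partial\Omega}\bar u\,\partial_n\Phi,\qquad p_\Phi(\phi,\phi)=-\int\big[F(\phi^2)-F(|\Phi|^2)\big]\phi^2 .
$$

The function $h=\Phi-s\phi$ has $\ell(h)=0$, so $q(h)\ge0$ by (5). Expanding $p_\Phi(h,h)$ and using $|\Phi|\le\phi$ and $|s|\le1$, we obtain

$$
\int F(|\Phi|^2)|\Phi-s\phi|^2+|s|^2\int\big[F(\phi^2)-F(|\Phi|^2)\big]\phi^2\le\frac32\int_{\partial\Omega}\phi\,|\partial_n\Phi| . \tag{11}
$$

Both terms on the left are nonnegative. No division by $E_2^--\mu$ occurs, which is why the result reaches the top of the gap.

Put $y=\Phi/\phi$ and $g=F(|\Phi|^2)/F(\phi^2)$. By (3), $|y|^8\le g\le|y|\le1$. The left side of (11) equals $\int F(\phi^2)\phi^2P$, where

$$
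P=g|y-s|^2+|s|^2(1-g).
$$

We claim that $|y-\sigma|^{10}\le CP$ pointwise. There are three cases.

* If $|s|\ge\frac12$, then $|y-s|^2\le g|y-s|^2+4(1-g)\le16P$, and $(1-|y|)^2\le1-g\le4P$. Hence $|y-\sigma|\le2|y-s|+1-|y|\le10\sqrt P$. The claim follows since $|y-\sigma|\le2$.
* If $|s|<\frac12$ and $|y|\ge\frac34$, then $P\ge(3/4)^8/16$.
* If $|s|<\frac12$ and $|y|<\frac34$, then $|s|^2\le4P$. Hence $|y|^{10}\le g|y|^2\le2g|y-s|^2+2|s|^2\le10P$.

By (3) and Lemma 3, $F(\phi^2)\ge m(\phi/R)^8$. Combining this with (11), (8) and (6) gives

$$
\int|\Phi-\sigma\phi|^{10}\le\frac{CvR^{10}}{m}\,e^{-(8-\eta/2)\sqrt v}\le CvR^{10}e^{-\eta\sqrt v/2}.
$$

Let $DR=\sup_\Omega|\Phi-\sigma\phi|$. The gradient bound shows that $|\Phi-\sigma\phi|\ge DR/2$ on a subset of $\Omega$ of measure at least $[D/(Cv)]^d$. Thus $D^{10+d}\le Cv^{d+1}e^{-\eta\sqrt v/2}$, and $D\le\varepsilon$ for large $v$. This proves (a).

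### D. The code determines the solution

Identify $\mathbb C$ with $\mathbb R^2$, write $z\cdot u=\operatorname{Re}\bar zu$, and let $N(z)=F(|z|^2)z$. This map is $C^1$ and has a symmetric derivative. By (2),

$$
T(z,u):=F(|z|^2)\Big[|u|^2+\frac{(z\cdot u)^2}{|z|^2}\Big]\le u\cdot DN(z)u\le9F(|z|^2)|u|^2 . \tag{12}
$$

Let $\sigma=0$ or $|\sigma|=1$. On $\Omega$, consider a matrix potential

$$
M(x)=\int_0^1DN(z_t(x))\,dt,\qquad|z_t-\sigma\phi|\le\varepsilon_0R, \tag{13}
$$

where $\varepsilon_0\le\frac14$ is a small constant depending only on $d$ and $\eta$. We take $v_0$ so large that $\varepsilon\le\varepsilon_0$.

Let $B$ be the real symmetric bilinear form with $B(u,u)=q(u)+\int u\cdot Mu$. Define

$$
u^\sharp=u\quad\text{if }|\sigma|=1,\qquad u^\sharp=u-2\,\frac{\ell(u)}{\ell(\chi)}\,\chi\quad\text{if }\sigma=0 .
$$

In both cases $u^\sharp=u$ on $\partial\Omega$. Expanding $\chi$ in Neumann eigenfunctions gives

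$$
\ell(\chi)^2\ge\frac{E_2^--E_1^+}{E_2^--E_1^-}\ge\frac12 ,
$$

so $\|u^\sharp\|\le C\|u\|$.

**Lemma 4.** *If $u\in H^1(\Omega)$ and $\operatorname{Im}[\bar\sigma\ell(u)]=0$, then*

$$
B(u,u^\sharp)\ge\gamma\|u\|^2,\qquad\gamma=C^{-1}\min(m,\,E_2^--\mu).
$$

*Proof.* Suppose first that the well is empty. Put $u_-=\chi\,\ell(u)/\ell(\chi)$ and $u_+=u-u_-$, so that $u^\sharp=u_+-u_-$ and $\ell(u_+)=0$. By (3) and (12), $0\le M\le9\varepsilon_0F(R^2)$. Therefore

$$
\begin{aligned}
B(u,u^\sharp)&=B(u_+,u_+)-B(u_-,u_-)\\
&\ge(E_2^--\mu)\|u_+\|^2+\big[\mu-E_1^+-9\varepsilon_0F(R^2)\big]\|u_-\|^2 .
\end{aligned}
$$

By (7), the bracket is at least $m/4$ when $\varepsilon_0$ is small.

Suppose now that the well is occupied. Rotate so that $\sigma=1$, and write $u=u_1+iu_2$. Then $\ell(u_2)=0$. By (2) and (3), $|\nabla_zT|\le CF(R^2)|u|^2/R$ for $0<|z|\le2R$. Comparing $T(z_t,u)$ with $T(\phi,u)$ gives

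$$
B(u,u)\ge p(u)+\int F(\phi^2)u_1^2-C\varepsilon_0F(R^2)\|u\|^2 .
$$

By (5), $p(u)\ge p(u_2)\ge\int F(\phi^2)u_2^2$. So the first two terms together are at least $\frac12[p(u)+\int F(\phi^2)|u|^2]$. For small $\varepsilon_0$, (7) then gives $B(u,u)\ge F(R^2)\|u\|^2/C\ge m\|u\|^2/C$. ∎

We prove (b) by an energy-growth argument of Saint-Venant type [22]. Let $\Phi$ and $\Psi$ have the same code, and put $u=\Phi-\Psi$. Then $(H-\mu+M)u=0$, where $z_t=\Psi+tu$. Condition (13) holds in every cell by (a). The constraint of Lemma 4 holds by the definition of the code.

Let $\Lambda_n$ be the cube formed by the cells with $|j|_\infty\le n$, and put $I_n=\int_{\Lambda_n}|u|^2$. The cellwise functions $u^\sharp$ join to an element of $H^1(\Lambda_n)$. Sum Lemma 4 over the cells and integrate by parts:

$$
\gamma I_n\le\tfrac12\int_{\partial\Lambda_n}u\cdot\partial_nu\le C_v\,(I_{n+1}-I_{n-1}).
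$$

The last step uses the interior $H^2$ and trace estimates, and $C_v$ is independent of $n$. Hence

$$
I_{n+1}\ge(1+\gamma/C_v)\,I_{n-1}. \tag{14}
$$

Since $u$ is bounded, $I_n=O(n^d)$. This is compatible with (14) only if $u=0$, which proves (b).

If the codes agree only on $\Lambda_n$, then (14) holds up to that index, and $I_0$ is exponentially small in $n$. Apply this with $\Psi=0$ around a cell far from all occupied wells. Together with local elliptic estimates, it gives the exponential decay in (d). Conversely, by (a), $|\Phi|$ reaches $(1-\varepsilon)R$ in each occupied well. This proves (d).

### E. Every real code occurs

Fix $F$, and first let $\sigma\in\{0,\pm1\}^{\mathbb Z^d}$ have period $n$ in each direction. We work with real functions on the torus of side $2\pi n$. If $L=H-\mu+M$ with $M$ as in (13) in each cell, summing Lemma 4 gives

$$
\|u\|_{L^2}\le C\gamma^{-1}\|Lu\|_{L^2}. \tag{15}
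$$

So the self-adjoint operator $L$ is invertible.

*Step 1: one solution.* Put $\mu$ at the middle of the gap and take $v$ large, for the moment depending on $n$. Then $\gamma\ge1$. Let $0\le\zeta\le1$ be a smooth periodic cutoff that vanishes near the faces and equals 1 at distance at least $\delta$ from them. Define

$$
\Theta=\sigma_j\zeta\phi\ \text{ on }\Omega_j,\qquad f=(H-\mu)\Theta+N(\Theta).
$$

By (8), both $|f|$ and $|\Theta-\sigma_j\phi|$ are at most $Re^{-3\sqrt v}$.

For continuous $u$ with $\|u\|_\infty\le\varepsilon_0R/2$, set

$$
\mathcal Tu=-\Big[H-\mu+\int_0^1N'(\Theta+tu)\,dt\Big]^{-1}f .
$$

The potential in this operator is bounded by $Cv$. So (15) and elliptic regularity give

$$
\|\mathcal Tu\|_\infty\le Cn^{d/2}v^{C}e^{-3\sqrt v}R .
$$

For large $v$, $\mathcal T$ is therefore a continuous compact map of the ball into itself. Schauder's theorem gives a fixed point $u$, and $\Theta+u$ solves (1). It lies within $\varepsilon_0R$ of $\sigma_j\phi$ in each cell, so by (a) its code is $\sigma$.

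*Step 2: removing the dependence on $n$.* The parameter set (6) is connected. On it, $\phi$ depends continuously on $(v,\mu)$, by uniqueness, compactness and $F(R^2)\ge m$. Consider the subset where a real solution with code $\sigma$ exists on the torus.

By (a), the code of a real solution cannot change under small uniform perturbations of the solution and the parameters. The subset is therefore open, by (15) and the implicit function theorem. It is closed, by $|\Phi|\le\phi$ and elliptic compactness. It is nonempty by Step 1, so it is all of (6).

*Step 3: arbitrary codes.* Any real code agrees with a periodic one on $\Lambda_n$. As $n\to\infty$, a subsequence of the corresponding solutions converges locally uniformly. The limit is a solution with the required code.

Together with (b), this proves the bijection in (c). By (b) again, a solution is periodic exactly when its code is, which gives the count.

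The uniqueness in (e) follows from (b), and (10) follows by applying (a) to $\Phi$ and to $S$. Since $\Phi_k\ne0$, its code is nonzero by (b), so it equals $e^{2\pi ik\cdot j}$. Integrating (a) over $k$ gives $|w-\delta_{j0}\phi|\le\varepsilon R$ on $\Omega_j$, and $S$ obeys the same bound. Theorem 2 is proved. ∎

### F. Limits of the composition relation

**Proposition.** *(i) For every $\mu>E_2^-$, some nonzero bounded real solution has $\ell(\Phi(\cdot+2\pi j))=0$ for all $j$. Thus (b) fails.*

*(ii) For large $v$ and $0<\mu-E_1^+\le e^{-(8+\eta)\sqrt v}$, statements (a) and (b) cannot both hold.*

*Proof.* (i) Minimize the action of Lemma 2 over the real functions in $H^1(\Omega)$ that are odd in $x_1$. This class contains a Neumann eigenfunction with eigenvalue $E_2^-$, so the minimizer is nonzero. It solves (1) with the Neumann condition, and reflection across the faces extends it to $\mathbb R^d$. It is odd about every well center in the first coordinate, whereas $\psi$ is even.

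(ii) Let $\Phi=\Phi_k$ with $k=(\frac12,\dots,\frac12)$, and let $R'=\max|\Phi|\le R$. The lowest linear eigenvalue at this $k$ is $E_1^+$. Hence, by (3),

$$
\frac{F(R'^2)}{R'^8}\int|\Phi|^{10}\le\int F(|\Phi|^2)|\Phi|^2\le(\mu-E_1^+)\|\Phi\|^2 .
$$

With $|\nabla\Phi|\le CvR'$, this yields $F(R'^2)\le Cv^d(\mu-E_1^+)$.

On the other hand, $F(R^2)\ge m\ge E_1^+-E_1^-$. By (3) and (4), $(R'/R)^8\le Cv^de^{-\eta\sqrt v}$. If (a) held, this nonzero wave would have code zero, contradicting (b). ∎

So neither the endpoint $E_2^-$ nor the number 8 in (6) can be improved. Ref. [3] reports a poor match between FGSs and NLBWs near both gap edges at $v=1.5$. By (10), the mismatch within a cell at the upper edge disappears as the lattice deepens.

## V. Stability of the composed waves

Let $\Phi$ be a real solution of period $2\pi n$ in the range (6). Consider the time-dependent equation $i\partial_t\Psi=H\Psi+F(|\Psi|^2)\Psi$, with $\Psi=(\Phi+u_1+iu_2)e^{-i\mu t}$ of the same period. Linearization gives $\dot u_1=L_-u_2$ and $\dot u_2=-L_+u_1$, where

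$$
L_-=H-\mu+F(\Phi^2),\qquad L_+=L_-+2\Phi^2F'(\Phi^2).
$$

**Corollary.** *The operator $L_+$ is invertible, and its number of negative eigenvalues equals the number of empty wells on the torus. Among these solutions with no empty well, $\pm\phi$ are spectrally stable and all others are linearly unstable.*

*Proof.* The proof of Lemma 4 shows that $L_+$ is negative definite on the span of the translates of $\chi$ in the empty wells. It also shows that $L_+$ is positive definite on the functions with $\ell=0$ in those wells. The two subspaces are complementary, which gives the first claim.

With no empty well, $L_+>0$, and we can use the argument of Ref. [23]. The squared frequencies are the eigenvalues of $L_-u=\omega^2L_+^{-1}u$. They are real, and the smallest is

$$
\min_u\frac{\langle u,L_-u\rangle}{\langle u,L_+^{-1}u\rangle}.
$$

For $\Phi=\pm\phi$ we have $L_-\ge0$, so all frequencies are real. Otherwise $\Phi$ changes sign. Since $L_-\Phi=0$, zero is then not the lowest eigenvalue of $L_-$. The minimum is negative and gives an exponentially growing mode. ∎

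In particular, in a deep lattice the up–down multiple periodic waves of the kind shown in Ref. [5] are unstable at every interaction strength.

## VI. Summary

We have proved two forms of the composition relation in the first gap, in any dimension and from the weak to the strong interaction limit. At every depth, the NLBWs are exact sums of one exponentially localized function. In deep lattices this function is exponentially close to the unique FGS, every bounded state is a composition determined by its code, and the real states realize all of $\{0,\pm1\}^{\mathbb Z^d}$. The range of chemical potentials is optimal in the sense of Sec. IV F.

The results concern the effective equation (1), not the underlying many-body problem. We have not computed $v_0$, so only Theorem 1 is asserted at the depths used in Ref. [5]. We do not treat higher gaps, the question of which complex codes occur, or the dynamical stability of states with empty wells.
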